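\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Frequency bounds without symmetry]{Sharp frequency bounds for drift Laplacians without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the sharp frequency bound of Colding and Minicozzi from rotationally symmetric gradient drifts to every smooth vector field whose radial component is at least $r/2$. The bound holds with the same constants when spheres carry harmonic measure. For the round measure it fails, even for anisotropic Ornstein-Uhlenbeck operators, and we find the optimal replacement for each drift of regular linear growth.
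\end{abstract}

\maketitle

\section{Introduction}

A smooth vector field $X$ on $\RR^n$ defines a drift Laplacian $\cL_X u=\Delta u-\langle X,\nabla u\rangle$. The choice $X=\frac x2$ gives the Ornstein-Uhlenbeck operator. This paper is about the growth of $C^2$ solutions of
\begin{equation}\label{e:pde}
\cL_X u+V u=0 ,
\end{equation}
where $V$ is continuous and the equation need only hold outside a ball. Growth is measured by the frequency
\begin{equation}\label{e:U}
U(r)=\frac r2\,(\log I)'(r),\qquad I(r)=r^{1-n}\int_{\partial B_r}u^2 .
\end{equation}

Let $\lambda\in\RR$ and $\lambda_+=\max\{\lambda,0\}$. Colding and Minicozzi, \cite{CM1}, treated the case where $V\le\lambda$ and $X=\nabla f$ for a function $f$ of $r=|x|$ with $f'\ge\frac r2$. They proved that, given $\epsilon,\delta>0$, a solution with $U\ge 2\lambda_++\delta$ at one sufficiently large radius eventually satisfies
\begin{equation}\label{e:CM}
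U(r)>\frac{r^2}{2}-n-2\lambda-\epsilon .
\end{equation}

We remove both the rotational symmetry and the gradient structure. Write $X=X_r\,\partial_r+X^\top$, with $X^\top$ tangent to the spheres, and assume only that
\begin{equation}\label{e:hyp}
X_r\ge\frac r2\quad\text{and}\quad V\le\lambda\qquad\text{for all large } r .
\end{equation}
Call $u$ \emph{slow} if $|u|=O(r^{2\lambda_+})$.

Let $\omega_r$ be the harmonic measure of $B_r$ seen from the origin. This is the probability measure on $\partial B_r$ such that $h(0)=\int h\,d\omega_r$ whenever $h$ is continuous on $\overline{B_r}$ and $\cL_Xh=0$ in $B_r$. Set
\[
U_\omega(r)=\frac r2\,(\log I_\omega)'(r),\qquad I_\omega(r)=\int_{\partial B_r}u^2\,d\omega_r .
\]
In the setting of \cite{CM1}, $\omega_r$ is the normalized round measure and $U_\omega=U$.

\begin{Thm}\label{t:main}
If \eqref{e:pde} and \eqref{e:hyp} hold, then either $u$ is slow or, for all large $r$,
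\[
U_\omega(r)\ge\frac{r^2}{2}-n-2\lambda-\frac{C(n,\lambda)}{r^2} .
\]
\end{Thm}

Nothing is assumed about $X^\top$, the size of $X$, or the size of its derivatives. The radius where the bound starts may depend on $u$ and $X$. Radial Ornstein-Uhlenbeck eigenfunctions show that the constant $-n-2\lambda$ is optimal and that an error of order $r^{-2}$ is needed in general; see \eqref{e:phifreq}.

\vskip2mm
It is natural to ask whether \eqref{e:CM} also holds for $U$ itself. It does not, and we determine what replaces it. Suppose that $n\ge2$ and $X$ has regular linear growth:
\begin{equation}\label{e:symbol}
|\nabla^jX|\le C\,r^{1-j}\qquad\text{for } 0\le j\le3 \text{ and } r\ge1 .
\end{equation}
On each large sphere $\partial B_r$ define
\[
T=\frac{X^\top}{X_r},\quad G=\Id+T\otimes T,\quad H=\frac{X_r}{2}\,\Hess_{\partial B_r}X_r,\quad m=\lambda+\dv X-\frac12\dv X^\top .
\]
Let $\tau$ be the sum of the square roots of the positive eigenvalues of $G^{1/2}HG^{1/2}$, and put
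\[
\Lambda(r)=r\,\min_{\partial B_r}\Big(X_r+\frac{\tau-m}{X_r}\Big) .
\]
When $X=\frac x2$, this is $\frac{r^2}2-n-2\lambda$.

\begin{Thm}\label{t:round}
If $n\ge2$ and \eqref{e:pde}, \eqref{e:hyp} and \eqref{e:symbol} hold, then either $u$ is slow or
\begin{equation}\label{e:round}
U(r)\ge\Lambda(r)-o(1)\qquad\text{as } r\to\infty .
\end{equation}
This is optimal for every such $X$ and every $\lambda$. Given radii with $R_{j+1}\ge R_j+2$, there are a smooth $V\le\lambda$ and a positive solution on $\RR^n$, not slow, with $U(R_j)-\Lambda(R_j)\to0$.
\end{Thm}

Up to scaling, the following covers all linear drifts with positive definite symmetric part.

\begin{Cor}\label{c:linear}
Let $n\ge2$ and $X=\frac12Ax$, where $S=\frac12(A+A^t)-\Id$ is nonnegative and singular. Then $\Lambda(r)=\frac{r^2}2-n_A-2\lambda+o(1)$, where
\[
n_A=n+\frac12\tr S-\min_{e\in\ker S,\ |e|=1}\tr\sqrt{S+z_e\otimes z_e},\qquad z_e=S^{1/2}Ae .
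\]
In particular, if $X=\nabla f$ with $f=\frac14\sum a_ix_i^2$ and $\min a_i=1$, then
\[
n_A=n+\sum_{i=1}^n\Big(\frac{a_i-1}{2}-\sqrt{a_i-1}\Big) .
\]
\end{Cor}

For example, let $f=\frac14(x_1^2+a_2x_2^2)$ on $\RR^2$ with $a_2\ge1$. Then \eqref{e:CM} holds for all $\epsilon>0$, all $V\le\lambda$ and all solutions that are not slow if and only if $a_2\le5$. As $a_2\to\infty$ we have $n_A\to\infty$, so no dimensional constant can replace $n$. The potentials in our extremal examples are not constant, and we do not claim that $n_A$ is optimal for a fixed eigenfunction.

\vskip2mm
Finally, we show that the full statement in \cite{CM1}, including its threshold, holds without symmetry for a weighted frequency, and with neither $\epsilon$ nor $\delta$. The radial Ornstein-Uhlenbeck equation
\begin{equation}\label{e:ode}
y''+\Big(\frac{n-1}{r}-\frac r2\Big)y'+\lambda y=0
\end{equation}
has a solution $\psi_\lambda\sim r^{2\lambda}$. Let $\theta(r)=\max\{0,r\psi_\lambda'/\psi_\lambda\}$, which tends to $2\lambda_+$. Given a splitting $X=\nabla f+Y$, where $f$ need not be radial, set $\dv_fY=\dv Y-\langle\nabla f,Y\rangle$ and
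\[
U_{f,Y}(r)=r\,\frac{\int_{\partial B_r}\big(uu_r-\frac12Y_ru^2\big)\e^{-f}}{\int_{\partial B_r}u^2\,\e^{-f}} .
\]
In the next theorem it is enough that $f$ and $Y$ are $C^1$.

\begin{Thm}\label{t:exact}
There is $r_0=r_0(n,\lambda)$ with the following property. Suppose that $\bar r\ge r_0$ and that \eqref{e:pde}, $f_r\ge\frac r2$ and $V+\frac12\dv_fY\le\lambda$ hold for $r\ge\bar r$. If $U_{f,Y}(\bar r)\ge\kappa>\theta(\bar r)$, then for every $r\ge\bar r$
\begin{equation}\label{e:exact}
U_{f,Y}(r)\ge\frac{r\,y'}{y}=\frac{r^2}2-n-2\lambda-\frac{4(\lambda+1)(n+2\lambda)}{r^2}+O(r^{-4}) ,
\end{equation}
where $y$ solves \eqref{e:ode} with $y(\bar r)=1$ and $\bar r\,y'(\bar r)=\kappa$.

If $n\ge2$ and equality holds at some $r>\bar r$, then on $B_r\setminus B_{\bar r}$ the function $u$ is a multiple of $y$, $f_r=\frac{|x|}2$, and $V+\frac12\dv_fY=\lambda$.
\end{Thm}

The theorem of \cite{CM1} follows by taking $Y=0$, $f$ radial and $\kappa=2\lambda_++\delta$. The bound is attained by $u=y$. For $\lambda\ge0$, the solution $\psi_\lambda$ shows that the threshold $\theta$ is exact.

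\vskip2mm
Frequency functions go back to Almgren, \cite{A}, and Garofalo-Lin, \cite{GL}; see \cite{GM} for a local version with bounded drift. Bernstein, \cite{B}, studied slowly growing almost eigenfunctions on conical ends. In \cite{CM2}, the dichotomy of \cite{CM1} was carried over to shrinkers, with the lower bound $\frac{r^2}2-r$; see also \cite{Ma} for eigenfunctions of more general weights. In \cite{B}, \cite{CM2} and \cite{Ma}, the drift is normal to the hypersurfaces on which the frequency is computed. The $L^p$ spectrum of general Ornstein-Uhlenbeck operators was found in \cite{MPP}.

Theorem \ref{t:exact} refines the differential inequality argument of \cite{CM1}, while the other two theorems use different methods. Theorem \ref{t:round} can be viewed as a form of Melin's inequality, \cite{Me}, for a Dirichlet-to-Neumann map, with $\tau$ playing the role of the positive trace. Our proof does not use pseudodifferential operators.

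\section{The sharp lower bound for arbitrary drifts}

The substitution $z=\frac{r^2}4$ turns \eqref{e:ode} into Kummer's equation. By \cite[Chapter 7]{O}, it has solutions
\[
\psi_\lambda=r^{2\lambda}\big(1+O(r^{-2})\big),\qquad
\phi_\lambda=\e^{\frac{r^2}4}\,r^{-n-2\lambda}\Big(1+\frac{c_\lambda}{2r^2}+O(r^{-4})\Big),
\]
where $c_\lambda=4(\lambda+1)(n+2\lambda)$, and these expansions may be differentiated. Thus $\psi_0=1$ and
\begin{equation}\label{e:phifreq}
\frac{r\,\phi_\lambda'}{\phi_\lambda}=\frac{r^2}2-n-2\lambda-\frac{c_\lambda}{r^2}+O(r^{-4}) .
\end{equation}
Fix $r_0(n,\lambda)\ge1$ so that, on $[r_0,\infty)$, the function $\psi_\lambda$ is positive, $\psi_{\lambda_+}$ is nondecreasing, and $\phi_0,\phi_\lambda,\phi_{2\lambda}$ are positive with positive derivatives.

In this section, \eqref{e:pde} and \eqref{e:hyp} hold for $r\ge r_1$, where $r_1\ge r_0$. The hypothesis on $X$ enters only through the following fact. If $y$ is a nondecreasing solution of \eqref{e:ode} with $\mu$ in place of $\lambda$, then
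\begin{equation}\label{e:super}
(\cL_X+\mu)\,y=\Big(\frac r2-X_r\Big)y'\le0\qquad\text{for } r\ge r_1 .
\end{equation}

We begin with a Phragm\'en-Lindel\"of lemma.

\begin{Lem}\label{l:slow}
If $u=o(\phi_\lambda)$ at infinity, then $u$ is slow.
\end{Lem}

\begin{proof}
Choose $C>0$ with $|u|\le C\psi_{\lambda_+}$ on $\partial B_{r_1}$. For $\epsilon>0$, let $\Psi=C\psi_{\lambda_+}+\epsilon\phi_\lambda$. By \eqref{e:super}, $(\cL_X+V)\Psi\le0$. The quotient $w=u/\Psi$ satisfies
\[
\cL_Xw+2\langle\nabla\log\Psi,\nabla w\rangle+\frac{(\cL_X+V)\Psi}{\Psi}\,w=0 ,
\]
and $|w|\le1$ on $\partial B_{r_1}$ and on all large spheres. The maximum principle gives $|w|\le1$ for $r\ge r_1$. Now let $\epsilon\to0$.
\end{proof}

Put $s=\phi_0-\phi_0(r_1)$, so that $\cL_Xs\le0$ for $r\ge r_1$. The next lemma is our substitute for symmetry. It says that a positive harmonic function on a large ball is extremely close to a constant near the center.

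\begin{Lem}\label{l:harnack}
For each $\rho\ge r_1$ there is $C=C(\rho,r_1,X)$ so that if $r>2\rho$, $h\ge0$ is continuous on $\overline{B_r}$, and $\cL_Xh=0$ in $B_r$, then
\[
\sup_{B_\rho}h\le\Big(1+\frac{C}{s(r)}\Big)\inf_{B_{r_1}}h .
\]
\end{Lem}

\begin{proof}
Let $\mu=\inf_{B_{r_1}}h$. The function $\mu\,(1-s/s(r))$ is $\cL_X$-subharmonic on $B_r\setminus B_{r_1}$. It is at most $h$ on the boundary, and hence inside. Therefore
\[
h_1=h-\mu\Big(1-\frac{s(2\rho)}{s(r)}\Big)
\]
is nonnegative on $B_{2\rho}$. It is $\cL_X$-harmonic, and its infimum on $B_{r_1}$ is $\mu\,s(2\rho)/s(r)$. The Harnack inequality on the fixed ball $B_{2\rho}$ gives $h_1\le C\mu/s(r)$ on $B_\rho$.
\end{proof}

This gives a sharp growth rate for the means of subharmonic functions. Note that $\omega_r$ has a smooth density depending smoothly on $r$, as one sees by rescaling to the unit ball and using Schauder theory. Means of $C^2$ functions are therefore continuously differentiable in $r$.

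\begin{Lem}\label{l:mean}
Suppose that $v\ge0$ is $C^2$ and unbounded on $\{r\ge r_1\}$, with $\cL_Xv\ge0$. Then $K(r)=\int v\,d\omega_r$ is positive for large $r$ and
\[
(\log K)'\ge\big(1-C\,s^{-1/2}\big)\,\frac{\phi_0'}{\phi_0}
\]
for some $C$ and all large $r$.
\end{Lem}

\begin{proof}
Let $h^r$ be the $\cL_X$-harmonic function on $B_r$ with boundary values $v$. Set
\[
\mu(r)=\inf_{B_{r_1}}h^r,\qquad M=\max_{\partial B_{r_1}}v .
\]
Since $K(r)=h^r(0)$, Lemma \ref{l:harnack} gives
\begin{equation}\label{e:muK}
(1-C/s)\,K\le\mu\le K .
\end{equation}
The maximum principle gives $v-h^r\le M$ on $B_r\setminus B_{r_1}$. For fixed $x$, Lemma \ref{l:harnack} then shows that $v(x)-M\le(1+o(1))\,\mu(r)$ as $r\to\infty$. Since $v$ is unbounded, both $\mu$ and $K$ tend to infinity.

Take $r$ so large that $\mu(r)\ge M$. The function
\[
v-h^r+(\mu(r)-M)\Big(1-\frac{s}{s(r)}\Big)
\]
is $\cL_X$-subharmonic on $B_r\setminus B_{r_1}$ and nonpositive on the boundary, so it is nonpositive. Integrate it against $\omega_\rho$ for $r_1<\rho<r$. Since $\int h^r\,d\omega_\rho=K(r)$, we get
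\[
K(r)-K(\rho)\ge(\mu(r)-M)\,\frac{s(r)-s(\rho)}{s(r)} .
\]
Dividing by $r-\rho$, letting $\rho\to r$ and using \eqref{e:muK} gives
\begin{equation}\label{e:logK}
(\log K)'\ge\Big(1-\frac Cs-\frac MK\Big)\frac{s'}{s} .
\end{equation}
The first factor is eventually at least $\frac12$, so $K\ge c\sqrt s$ for some $c>0$ and all large $r$. Insert this in \eqref{e:logK} and use $s'/s\ge\phi_0'/\phi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\phi=\phi_{2\lambda}$ and $v=u^2/\phi$. Picone's identity and \eqref{e:super} give, for $r\ge r_1$,
\[
\cL_Xv=2\phi\,\Big|\nabla\frac u\phi\Big|^2+\frac{2u\,\cL_Xu}{\phi}-\frac{u^2\,\cL_X\phi}{\phi^2}\ge2(\lambda-V)\,v\ge0 .
\]
If $v$ is bounded, then $|u|\le C\sqrt{\phi_{2\lambda}}=o(\phi_\lambda)$, and $u$ is slow by Lemma \ref{l:slow}. Otherwise Lemma \ref{l:mean} applies. Since $I_\omega=\phi_{2\lambda}K$ and $s^{-1/2}$ decays faster than any power, \eqref{e:phifreq} gives
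\[
U_\omega\ge\frac r2\Big(\frac{\phi_{2\lambda}'}{\phi_{2\lambda}}+\frac{\phi_0'}{\phi_0}\Big)-O(r^{-4})
=\frac{r^2}2-n-2\lambda-\frac{c_0+c_{2\lambda}}{2r^2}+O(r^{-4}) .\qedhere
\]
\end{proof}

\section{The exact threshold}

Fix a splitting $X=\nabla f+Y$ and put $\widetilde V=V+\frac12\dv_fY$. Define
\begin{equation}\label{e:JE}
J(r)=\int_{\partial B_r}u^2\,\e^{-f},\qquad E(r)=\int_{\partial B_r}\Big(uu_r-\frac12Y_ru^2\Big)\e^{-f},\qquad k=\frac EJ ,
\end{equation}
so that $U_{f,Y}=rk$. The following identities need no assumption on $f_r$ or $\widetilde V$.

\begin{Lem}\label{l:riccati}
If \eqref{e:pde} holds, then $E'=\int_{\partial B_r}(|\nabla u|^2-\widetilde Vu^2)\,\e^{-f}$. Where $J>0$,
\[
k'=-k^2-\frac{n-1}{r}\,k+\frac1J\int_{\partial B_r}\Big(|\nabla u-ku\,\partial_r|^2+(kf_r-\widetilde V)\,u^2\Big)\e^{-f} .
\]
\end{Lem}

\begin{proof}
The equation gives $\dv_f\big(u\nabla u-\frac12u^2Y\big)=|\nabla u|^2-\widetilde Vu^2$, and the first claim follows from the divergence theorem. For the second, use $Jk'=E'-kJ'$ with
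\[
J'=\int_{\partial B_r}\Big(2uu_r+\Big(\frac{n-1}r-f_r\Big)u^2\Big)\e^{-f}
\]
and complete the square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
We first check that $\gamma=y'/y$ is defined and positive on $[\bar r,\infty)$. Since $\kappa>\theta(\bar r)$, the Wronskian $y'\psi_\lambda-y\psi_\lambda'$ is positive at $\bar r$, and hence everywhere. Thus $y/\psi_\lambda$ increases and $y>0$. If $\lambda\ge0$, then $\gamma>\psi_\lambda'/\psi_\lambda\ge0$. If $\lambda<0$, then $r^{n-1}\e^{-r^2/4}y'$ increases by \eqref{e:ode}, so again $\gamma>0$. Also, $y$ is a combination of $\phi_\lambda$ and $\psi_\lambda$ in which $\phi_\lambda$ has a nonzero coefficient. The expansion in \eqref{e:exact} therefore follows from \eqref{e:phifreq}.

Let $[\bar r,r_*)$ be the maximal interval on which $J$ and $k$ are positive. By \eqref{e:ode}, we have $\gamma'=-\gamma^2+(\frac r2-\frac{n-1}r)\gamma-\lambda$. Subtracting this from the formula in Lemma \ref{l:riccati} gives
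\begin{align*}
(k-\gamma)'&=\Big(\frac r2-\frac{n-1}r-k-\gamma\Big)(k-\gamma)\\
&\quad+\frac1J\int_{\partial B_r}\Big(|\nabla u-ku\,\partial_r|^2+k\Big(f_r-\frac r2\Big)u^2+(\lambda-\widetilde V)\,u^2\Big)\e^{-f} .
\end{align*}
All three terms in the integral are nonnegative, so $k\ge\gamma$ on $[\bar r,r_*)$. On this interval, $E'\ge-\lambda J\ge-|\lambda|E/\gamma$. If $r_*$ were finite, this would give $E(r_*)>0$, and then $J(r_*)>0$ and $k(r_*)>0$. Hence $r_*=\infty$, which proves \eqref{e:exact}.

If equality holds at $r>\bar r$, then $k=\gamma$ on $[\bar r,r]$ and the three terms vanish there. The first says that $\nabla(u/y)=0$, so $u$ is a nonzero multiple of $y$. The other two give the remaining claims.
\end{proof}

\section{The optimal lower bound for $U$}

In this section, $n\ge2$ and \eqref{e:hyp} and \eqref{e:symbol} hold. Let $a(r)=\min_{\partial B_r}X_r$. For large $r$ this function is uniformly Lipschitz, with $\frac r2\le a\le Cr$. From now on, $J$, $E$ and $k$ are given by \eqref{e:JE} with $f=0$ and $Y=X$.

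We start with a rough form of \eqref{e:round}.

\begin{Lem}\label{l:rough}
If $u$ solves \eqref{e:pde} and is not slow, then $J>0$ and $U\ge\frac45\,r\,a$ for all large $r$.
\end{Lem}

\begin{proof}
For the splitting $X=\nabla\frac{r^2}4+(X-\frac x2)$, the function $\widetilde V$ is at most $\lambda+\frac12\dv X$ for large $r$. Theorem \ref{t:exact} thus applies, with some larger constant in place of $\lambda$. The frequency for this splitting is $rk+\frac{r^2}4$.

Suppose that it exceeds the threshold at no large radius. Then $-E\ge\frac r8J$ for large $r$ (trivially so if $J=0$), and Lemma \ref{l:riccati} gives
\[
(-E)'\le CJ\le\frac{8C}{r}\,(-E) .
\]
Hence $-E$ and $J$ grow at most polynomially. Since $\cL_Xu^2\ge-2\lambda_+u^2$, the local maximum principle \cite[Theorem 9.20]{GT} on balls of radius $1/r$ gives a polynomial bound for $u$. By Lemma \ref{l:slow}, $u$ is slow, a contradiction.

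Therefore \eqref{e:exact} holds, and $J,k>0$ for large $r$. By definition,
\begin{equation}\label{e:Uk}
\frac Ur-k=\frac1{2J}\int_{\partial B_r}X_ru^2\ge\frac a2 .
\end{equation}
The Cauchy-Schwarz inequality gives $\int_{\partial B_r}(u_r-ku)^2\ge(\frac Ur-k)^2J$, so Lemma \ref{l:riccati} yields
\[
k'\ge\frac{a^2}4-k^2-\frac{n-1}{r}\,k-C .
\]
Thus $(k-\frac3{10}a)'\ge1$ at almost every large $r$ where $k\le\frac3{10}a$. It follows that $k\ge\frac3{10}a$ eventually, and \eqref{e:Uk} finishes the proof.
\end{proof}

\subsection{A Schr\"odinger operator on the sphere}

Let $R$ be large and write $a=a(R)$. Constants below do not depend on $R$, and $o(1)$ refers to $R\to\infty$. On $\partial B_R$, set
\[
p=a\,(X_r-a)\ge0,\qquad q=\partial_rX_r,\qquad \nu_0=\min_{\partial B_R}\,(p+\tau-m) .
\]
By \eqref{e:symbol}, the quantities $\tau,m,q,T$ and $\nabla^2p$ are bounded. Moreover, $\nabla m$, $\nabla^3p$, the first two derivatives of $q$ and the first three derivatives of $T$ are $O(1/R)$. Since $p\ge0$, Taylor's formula along geodesics gives
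\begin{equation}\label{e:glaeser}
|\nabla p|^2\le C\,p ,
\end{equation}
so $\sqrt p$ is uniformly Lipschitz. We will also use that, on $\partial B_R$,
\begin{equation}\label{e:divX}
\dv X=q+\frac{n-1}{R}\Big(a+\frac pa\Big)+\dv X^\top .
\end{equation}

The function minimized in the definition of $\Lambda(R)$ equals $a+\frac1a\big(p+\frac{\tau-m}{1+p/a^2}\big)$. As $p$ vanishes somewhere, both this function and $p+\tau-m$ attain their minima where $p\le C$. Hence
\begin{equation}\label{e:Lambda}
\Lambda(R)=R\Big(a+\frac{\nu_0}a\Big)+o(1) .
\end{equation}

The next lemma compares $\nu_0$ with the quadratic form
\[
\cE_p(\chi)=\int_{\partial B_R}\langle G\nabla\chi,\nabla\chi\rangle+(p-m)\,\chi^2 .
\]
It is a version of the harmonic approximation, cf. \cite{S}, that allows degenerate minima.

\begin{Lem}\label{l:harmonic}
Let $\epsilon>0$.
\begin{enumerate}
\item For large $R$ there is a smooth function $\tilde p$ on $\partial B_R$, uniformly bounded in $C^1$, so that $0\le\tilde p\le p$ and the lowest eigenvalue $\nu$ of $\cE_{\tilde p}$ satisfies $\nu\ge\nu_0-\epsilon$.
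\item Every sequence $R\to\infty$ has a subsequence along which there are smooth $\chi\ge0$ with $\int\chi^2=1$ and $\cE_p(\chi)\le\nu_0+\epsilon$. They are uniformly bounded in $C^4$ and supported in balls of a fixed radius on which $p$ is uniformly bounded.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose that $R_j\to\infty$, $x_j\in\partial B_{R_j}$, and $p(x_j)$ is bounded. Use normal coordinates $z$ at $x_j$ and pass to a subsequence. Then the metrics converge to the flat one, $G$ and $m$ converge locally uniformly to constants $G_\infty$ and $m_\infty$, and $p$ converges locally in $C^2$ to a nonnegative polynomial of degree at most two. This polynomial has the form
\[
p_\infty=p_*+\langle H_\infty(z-z_*),z-z_*\rangle,\qquad H_\infty\ge0 .
\]
Since $H=\frac{X_r}{2a}\Hess p$, we have $H\to H_\infty$ and $\tau\to\tau_\infty=\tr\big(G_\infty^{1/2}H_\infty G_\infty^{1/2}\big)^{1/2}$. The limiting form on $\RR^{n-1}$ is a possibly degenerate harmonic oscillator, and the bottom of its spectrum is
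\[
\nu_\infty=p_*+\tau_\infty-m_\infty .
\]
Evaluating $p+\tau-m$ at $z_*$ shows that $\nu_\infty\ge\limsup\nu_0(R_j)$.

To prove (2), let $x_j$ minimize $p+\tau-m$. Then $\lim\nu_0(R_j)=p_\infty(0)+\tau_\infty-m_\infty\ge\nu_\infty$. Choose a smooth, nonnegative, compactly supported function on $\RR^{n-1}$ whose Rayleigh quotient is below $\nu_\infty+\frac\epsilon2$. Transplant it to the spheres and normalize.

To prove (1), let $L_0=\sup\tau+2\sup|m|$, with suprema over all large spheres. Then $L_0-m\ge\nu_0$. Fix a large $\rho$. By \eqref{e:glaeser}, there is $L>L_0$ so that $p\le L$ on every ball of radius $\rho$ that meets $\{p\le L_0\}$. Set $\tilde p=\Gamma(p)$, where $\Gamma$ is smooth and nondecreasing, $\Gamma(\sigma)\le\sigma$ with equality on $[0,L]$, and $\Gamma$ is constant on $[2L,\infty)$. The $C^1$ bound follows from \eqref{e:glaeser}.

Take a partition of unity $\sum\eta_i^2=1$ subordinate to balls of radius $\rho$, with $\sum|\nabla\eta_i|^2\le C\rho^{-2}$. The localization identity
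\[
\sum_i\cE_{\tilde p}(\eta_i\chi)=\cE_{\tilde p}(\chi)+\int\sum_i\langle G\nabla\eta_i,\nabla\eta_i\rangle\,\chi^2
\]
shows that, if $\rho$ was chosen large enough in terms of $\epsilon$, one of these balls has lowest Dirichlet eigenvalue at most $\nu+\frac\epsilon2$. If the ball misses $\{p\le L_0\}$, then $\tilde p-m\ge\nu_0$ on it, and its eigenvalue is at least $\nu_0$. Otherwise $\tilde p=p\le L$ on it, and the compactness argument above shows that its eigenvalue is at least $\nu_0-o(1)$. This gives (1).
\end{proof}

\subsection{The lower bound}

Put $t=r-R$ and $d=R^{-3/4}$. Functions and vector fields given on $\partial B_R$, including $p,\tilde p,q,m$ and $T$, are extended to be constant along rays. For $|t|\le d$, we then have
\begin{equation}\label{e:taylor}
X_r=a+\frac pa+tq+O(t^2/R),\qquad X^\top=\Big(a+\frac pa\Big)T+O(|t|) .
\end{equation}
For a function $g$ on $\partial B_R$, write $Tg=\langle T,\nabla g\rangle$. Fix a cutoff $0\le\zeta(t)\le1$, supported in $(-d,d)$ and equal to one on $[-\frac d2,\frac d2]$, with $|\zeta'|\le C/d$ and $|\zeta''|\le C/d^2$.

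The idea is to use the ground state of $\cE_{\tilde p}$ to build a vector field, quadratic in $u$, whose divergence is nonnegative in this thin shell.

\begin{proof}[Proof of \eqref{e:round}]
Fix $\epsilon>0$; constants may depend on it. Let $\tilde p$ and $\nu$ be as in Lemma \ref{l:harmonic}, and let $\chi>0$ be the lowest eigenfunction, so that
\[
\dv(G\nabla\chi)=(\tilde p-m-\nu)\,\chi .
\]
The eigenvalue $\nu$ is bounded and the coefficients are uniformly Lipschitz. The Harnack inequality and Schauder estimates on unit balls therefore bound
\[
P=\nabla\log\chi\qquad\text{and}\qquad\ell=2\langle T,P\rangle
\]
uniformly in $C^1$. Since $GP=P+\frac12\ell\,T$ and $\dv T=O(1/R)$, the eigenvalue equation gives
\begin{equation}\label{e:ground}
|P|^2+\frac{\ell^2}4+\dv P+\frac12T\ell=\tilde p-m-\nu+O(1/R) .
\end{equation}

Let $c=\nu-\epsilon$. On the shell $-d\le t\le0$, define
\begin{gather*}
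h=t\ell,\qquad F=at+h,\qquad Y=X-a\,\partial_r,\\
W=\Big(a+\frac{2c-\tilde p}{2a}+\frac t2\,(q+T\ell)\Big)\partial_r+P,\qquad Z=W+\frac Y2 .
\end{gather*}
Since $X-\nabla F-2Z=-2W-\nabla h$, equation \eqref{e:pde} gives
\begin{equation}\label{e:mult}
\e^F\dv\big(\e^{-F}(u\nabla u-u^2Z)\big)=\Big|\nabla u-u\Big(W+\frac{\nabla h}2\Big)\Big|^2-Q\,u^2 ,
\end{equation}
where
\[
Q=V+\big(|W|^2-aW_r\big)+\dv Z-\frac a2Y_r+\Big(\frac{|\nabla h|^2}4-\frac{\langle Y,\nabla h\rangle}2\Big) .
\]
Write $\simeq$ for equality up to $O(d+p/a)$. By \eqref{e:taylor},
\begin{align*}
|W|^2-aW_r&\simeq c-\frac{\tilde p}2+\frac{at}2\,(q+T\ell)+|P|^2 ,\\
\dv Z&\simeq\frac12T\ell+\dv P+\frac12\Big(q+\frac{(n-1)a}{R}+\dv X\Big) ,\\
-\frac a2Y_r&\simeq-\frac p2-\frac{at}2\,q ,\\
\frac{|\nabla h|^2}4-\frac{\langle Y,\nabla h\rangle}2&\simeq\frac{\ell^2}4-\frac{at}2\,T\ell .
\end{align*}
The terms containing $at$ cancel in the sum. By \eqref{e:divX}, the last term in the second line is $\simeq m-\lambda$. Using \eqref{e:ground} and $V\le\lambda$, we obtain
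\[
Q\le-\epsilon-\frac{p-\tilde p}2+C\Big(d+\frac{\tilde p}a+\frac{p-\tilde p}a\Big) .
\]
Since $\tilde p$ is bounded and $p\ge\tilde p$, it follows that $Q\le0$ for large $R$.

On $\partial B_R$ we have $F=0$ and $Z_r=a+\frac ca+\frac{p-\tilde p}{2a}\ge a+\frac ca$. Multiply \eqref{e:mult} by $\zeta\e^{-F}$ and apply the divergence theorem to get
\begin{align*}
\Big(\frac{U(R)}R-a-\frac ca\Big)J(R)&\ge\int_{\{-d<t<-d/2\}}\zeta'\,\e^{-F}\,(uu_r-Z_ru^2)\\
&\ge-CR^2\int_{-d}^{-d/2}\e^{-at}J(R+t)\,dt .
\end{align*}
In the last step we integrated $uu_r=\frac12(u^2)_r$ by parts, and used that $h$ is bounded and $F_r,Z_r=O(R)$.

By Lemma \ref{l:rough}, $(\log J)'\ge\frac32a$ on $[R-d,R]$ for large $R$. Thus $J(R+t)\le\e^{3at/2}J(R)$ there, and
\[
U(R)\ge R\Big(a+\frac ca\Big)-CR^3\,\e^{-ad/4} .
\]
Now $ad\ge\frac12R^{1/4}$, $c\ge\nu_0-2\epsilon$ and $R/a\le2$. Hence \eqref{e:Lambda} gives $U(R)\ge\Lambda(R)-4\epsilon-o(1)$. Since $\epsilon$ was arbitrary, \eqref{e:round} follows.
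\end{proof}

\subsection{Sharpness of Theorem \ref{t:round}}

We first construct a subsolution that is almost extremal on one sphere and vanishes a short distance inside it.

\begin{Lem}\label{l:block}
Given $\epsilon>0$, for all large $R$ there is a smooth $v\ge0$ on $\RR^n$ that vanishes on $B_{R-1}$, satisfies $(\cL_X+\lambda)v\ge0$, is not identically zero on $\partial B_R$, and has frequency at most $\Lambda(R)+3\epsilon$ at $R$.
\end{Lem}

\begin{proof}
It suffices to find $v$ along a subsequence of any sequence $R\to\infty$. We may thus take $\chi$ as in part (2) of Lemma \ref{l:harmonic}. With derivatives taken on $\partial B_R$, set
\[
\chi_2=T(T\chi)+q\chi,\qquad\xi=-\chi_2-\Delta\chi+\Big(p-\lambda-\frac{(n-1)a}R\Big)\chi,\qquad\chi_1=T\chi+\frac\xi a .
\]
These are uniformly bounded in $C^2$. Let $g=\chi+t\chi_1+\frac{t^2}2\chi_2$. For $|t|\le d$, \eqref{e:taylor} and $at^2=O(R^{-1/2})$ give
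\begin{align*}
\e^{-at}(\cL_X+\lambda)(\e^{at}g)&=\chi_2+a(\chi_1-T\chi)+\Delta\chi+\Big(\lambda+\frac{(n-1)a}R-p\Big)\chi\\
&\quad+at\,(\chi_2-T\chi_1-q\chi)+O(R^{-1/2}) .
\end{align*}
The first line on the right vanishes, and the second is $-t\,T\xi+O(R^{-1/2})=O(R^{-1/2})$. Cutting off by $\zeta$ produces further terms of size $O(R^2)\,\e^{at}$, supported where $a|t|\ge\frac14R^{1/4}$. Therefore
\begin{equation}\label{e:approx}
\big|(\cL_X+\lambda)(\zeta\e^{at}g)\big|\le CR^{-1/2}\,\e^{at+a|t|/2} .
\end{equation}

On the support of $\chi$, both $p$ and $\nabla p$ are bounded, so $\dv X^\top=a\dv T+O(1/R)$ there. Integrating by parts and using \eqref{e:divX} gives
\begin{equation}\label{e:flux}
a\int_{\partial B_R}\chi\chi_1=\int_{\partial B_R}\Big(\chi\xi-\frac a2\chi^2\dv T\Big)=\cE_p(\chi)+O(1/R) .
\end{equation}

Next we correct the error \eqref{e:approx} with a barrier. Fix $b\ge1$ with $|X|\le br$ for $r\ge1$. Put $\sigma=r^2-R^2$ and $\beta=\e^{b\sigma}-\e^{\sigma/8}$. For any constant $\alpha$,
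\begin{equation}\label{e:gauss}
(\cL_X+\lambda)\,\e^{\alpha r^2}=\big(4\alpha^2r^2+2\alpha n-2\alpha\langle X,x\rangle+\lambda\big)\,\e^{\alpha r^2} .
\end{equation}
For large $R$ and $r\ge R-1$, this gives
\[
(\cL_X+\lambda)\beta\ge\frac{r^2}{20}\big(\e^{b\sigma}+\e^{\sigma/8}\big)\ge\frac{r^2}{20}\,\e^{at+a|t|/2} .
\]
The last inequality uses $\sigma\ge2Rt$ and $\frac R2\le a\le bR$. Set
\[
v_1=\zeta\e^{at}g+R^{-9/4}\beta .
\]
By \eqref{e:approx}, for large $R$ the function $(\cL_X+\lambda)v_1$ has a positive infimum on $\{r\ge R-1\}$. Also, $v_1<0$ for $R-1\le r\le R-d$. On $\partial B_R$, we have $v_1=\chi$ and $\partial_rv_1=a\chi+\chi_1+O(R^{-5/4})$. By \eqref{e:flux} and \eqref{e:Lambda}, the frequency of $v_1$ at $R$ is at most $\Lambda(R)+2\epsilon+o(1)$.

It remains to smooth the positive part of $v_1$. Let $\Theta$ be smooth and convex, with $\Theta(z)=0$ for $z\le-\delta$ and $\Theta(z)=z$ for $z\ge\delta$. Convexity gives $0\le\Theta-z\Theta'\le\delta\,\Theta'$, and so
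\[
(\cL_X+\lambda)\,\Theta(v_1)\ge\Theta'(v_1)\,\big((\cL_X+\lambda)v_1-|\lambda|\,\delta\big)\ge0
\]
for small $\delta>0$. For small $\delta$, the function $v=\Theta(v_1)$ also extends smoothly by zero to $B_{R-1}$. Since $v_1\ge0$ on $\partial B_R$, the frequency of $v$ at $R$ tends to that of $v_1$ as $\delta\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:round}]
Discard finitely many of the $R_j$. Lemma \ref{l:block} then gives subsolutions $v_j\ge0$, vanishing on $B_{R_j-1}$, whose frequencies at $R_j$ are at most $\Lambda(R_j)+o(1)$. Since $\langle X,x\rangle\le1+Cr^2$, \eqref{e:gauss} shows that $(\cL_X+\lambda)\e^{\alpha r^2}\ge0$ on $\RR^n$ when $\alpha$ is large. Set
\[
u=\e^{\alpha r^2}+\sum_jN_j\,v_j ,\qquad N_j>0 .
\]
The sum is locally finite, and the terms after the $j$th vanish near $\partial B_{R_j}$. We can thus choose the $N_j$ inductively, so large that the frequencies of $u$ and $v_j$ at $R_j$ differ by at most $1/j$.

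The function $u$ is smooth, positive and not slow. It solves \eqref{e:pde} with $V=-\cL_Xu/u\le\lambda$, and $U(R_j)\le\Lambda(R_j)+o(1)$. The reverse inequality is \eqref{e:round}.
\end{proof}

\subsection{Linear drifts}

\begin{proof}[Proof of Corollary \ref{c:linear}]
Here $rX_r=\frac{r^2}2+\frac12\langle Sx,x\rangle$, while $r(\tau-m)/X_r$ is continuous and homogeneous of degree zero. Hence $\Lambda(r)-\frac{r^2}2$ converges to the minimum of $2(\tau-m)$ over unit vectors $e\in\ker S$. At such a point,
\[
T=Ae-e,\qquad H=\frac14\,S\big|_{e^\perp},\qquad\dv X=\frac{n+\tr S}2,\qquad\dv X^\top=\frac{\tr S}2 .
\]
Thus $2m=2\lambda+n+\frac12\tr S$. The nonzero eigenvalues of $4\,G^{1/2}HG^{1/2}$ are those of
\[
S^{1/2}(\Id+T\otimes T)S^{1/2}=S+z_e\otimes z_e ,
\]
so $2\tau=\tr\sqrt{S+z_e\otimes z_e}$. If $A$ is symmetric, then $Ae=e$ and $z_e=0$, which gives the second formula.
\end{proof}

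\begin{thebibliography}{MPP}

\bibitem[A]{A} F. J. Almgren, Jr., \emph{Dirichlet's problem for multiple valued functions and the regularity of mass minimizing integral currents}, Minimal submanifolds and geodesics, North-Holland, 1979, 1--6.

\bibitem[B]{B} J. Bernstein, \emph{Asymptotic structure of almost eigenfunctions of drift Laplacians on conical ends}, arXiv:1708.07085.

\bibitem[CM1]{CM1} T. H. Colding and W. P. Minicozzi II, \emph{Sharp frequency bounds for eigenfunctions of the Ornstein-Uhlenbeck operator}, Calc. Var. Partial Differential Equations 57 (2018), Art. 138.

\bibitem[CM2]{CM2} T. H. Colding and W. P. Minicozzi II, \emph{Optimal growth bounds for eigenfunctions}, arXiv:2109.04998.

\bibitem[GL]{GL} N. Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. 35 (1986), 245--268.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, second edition, Springer, 1983.

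\bibitem[GM]{GM} S. Granlund and N. Marola, \emph{On a frequency function approach to the unique continuation principle}, arXiv:1110.0945.

\bibitem[Ma]{Ma} E. Matinpour, \emph{Two growth filtrations for drift Laplacians: compatibility, rigidity, and an inverse Hermite/Laguerre theorem}, arXiv:2609.25289.

\bibitem[Me]{Me} A. Melin, \emph{Lower bounds for pseudo-differential operators}, Ark. Mat. 9 (1971), 117--140.

\bibitem[MPP]{MPP} G. Metafune, D. Pallara and E. Priola, \emph{Spectrum of Ornstein-Uhlenbeck operators in $L^p$ spaces with respect to invariant measures}, J. Funct. Anal. 196 (2002), 40--60.

\bibitem[O]{O} F. W. J. Olver, \emph{Asymptotics and special functions}, Academic Press, 1974.

\bibitem[S]{S} B. Simon, \emph{Semiclassical analysis of low lying eigenvalues. I. Non-degenerate minima: asymptotic expansions}, Ann. Inst. H. Poincar\'e Sect. A 38 (1983), 295--308.

\end{thebibliography}

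\end{document}
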